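\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\vol}{Vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Higher integrality conditions and translations of a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu Liu expressed the Ehrhart polynomial of a $k$-integral polytope through the volumes of its projections and the Ehrhart polynomials of its slices. Her proof rests on a signed decomposition of simplices and on the local formula of Berline and Vergne. We give a short elementary proof that needs neither. The key step is to slide a lattice along an edge of the polytope and to observe that the number of its points in the polytope jumps by amounts determined by proper faces. Liu's formula for the volume of a polytope as a sum of volumes of slices follows as a corollary.
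\end{abstract}

\maketitle

\section{Introduction}

We work in $\R^D$ with the lattice $\Z^D$ and its standard basis $e_1,\dots,e_D$. Polytopes are convex and nonempty, and we use the basic facts about their faces found in \cite{zie}. A polytope is {\it integral} if its vertices lie in $\Z^D$. We write $\aff(P)$ for the affine hull of $P$ and $\lin(P)$ for the linear subspace parallel to it. If $\Gamma$ is a lattice spanning a subspace $U$, then $\vol_\Gamma$ is the Lebesgue measure on translates of $U$ for which a fundamental cell of $\Gamma$ has measure $1$. We abbreviate $\vol_{\Z^j}$ to $\vol_j$.

For $0\le j\le D$, let $p_j$ be the map that keeps the first $j$ coordinates of a point. The {\it $j$th projection} of $P$ and the {\it slice of $P$ over $y\in\R^j$} are
$$P^{(j)}:=p_j(P)\subset\R^j \qquad\text{and}\qquad P_y:=P\cap p_j^{-1}(y).$$
When $y\in\Z^j$, we also regard $P_y$ as a subset of $\R^{D-j}$ by deleting the first $j$ coordinates.

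For a positive integer $m$, put $i(P,m):=\#(mP\cap\Z^D)$. If $P$ is integral, this is a polynomial in $m$ \cite{Ehrhart}, the {\it Ehrhart polynomial} of $P$. Liu found that its coefficients are the volumes of the projections $P^{(j)}$ when $P$ is an integral cyclic polytope \cite{cyclic}, and more generally a lattice-face polytope \cite{lattice-face, note}. In \cite{higher} she extended these results by means of the following notion.

\begin{defn}
A $j$-dimensional affine space $U\subset\R^D$ is {\it integral} if $p_j(U\cap\Z^D)=\Z^j$. A polytope is {\it $k$-integral} if $\aff(F)$ is integral for each of its faces $F$ with $\dim(F)\le k$.
\end{defn}

The purpose of this paper is to give a simple proof of her main theorem.

\begin{thm}[{\cite[Theorem 1.3]{higher}}]\label{mainEhr}
Let $0\le k\le D$, and let $P\subset\R^D$ be a $k$-integral polytope. Then for every positive integer $m$,
\begin{align}
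i(P,m)&=i(P^{(k)},m)+m^k\sum_{y\in P^{(k)}\cap\Z^k}\bigl(i(P_y,m)-1\bigr),\label{first}\\
i(P^{(k)},m)&=\sum_{j=0}^k\vol_j(P^{(j)})\,m^j.\label{second}
\end{align}
\end{thm}

Liu assumes $k\le\dim(P)$; dropping this assumption is convenient for induction. The theorem is a tool for proving positivity of Ehrhart coefficients. See the survey \cite{survey}, and \cite{LTTZ} for a recent application.

The second result of \cite{higher} concerns volumes and has a weaker hypothesis.

\begin{defn}
A $j$-dimensional affine space $U\subset\R^D$ is {\it in general position} if $p_j(U)=\R^j$. A polytope is {\it in $k$-general position} if $\aff(F)$ is in general position for each of its faces $F$ with $\dim(F)\le k$.
\end{defn}

\begin{thm}[{\cite[Theorem 1.5]{higher}}]\label{mainVol}
Let $0<k<d\le D$, and let $P\subset\R^D$ be a $(k-1)$-integral polytope of dimension $d$ in $k$-general position. Put $\Gamma=\lin(P)\cap\Z^D$ and $\Gamma^k=\Gamma\cap\ker p_k$. Then
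\begin{equation}\label{volfor}
\vol_\Gamma(P)=\sum_{y\in p_k(\aff(P)\cap\Z^D)}\vol_{\Gamma^k}(P_y).
\end{equation}
\end{thm}

The only earlier proof of Theorem \ref{mainEhr} that we know is the one in \cite{higher}. It first establishes Theorem \ref{mainVol}, by reducing to a simplex and computing with a signed decomposition, power sums and determinant identities from \cite{lattice-face}. It then passes from volumes to lattice points by the local formula of Berline and Vergne \cite{BV}.

We go in the opposite order. The one substantial step is Lemma \ref{slide}, a short induction on faces. It implies that if $P$ is $1$-integral, then the first coordinates of the lattice points of $mP$ are evenly distributed modulo $m$, except for one extra point in the class of $0$. This gives the case $k=1$, and the rest follows by slicing. Apart from basic facts about faces and lattice bases, we use only the convergence of Riemann sums. Not even Ehrhart's theorem is needed.

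Several ingredients have earlier sources. Following lattice points across the boundary of a moving polytope is a standard device. It is used for multiple tilings by Gravin, Robins and Shiryaev \cite{GRS}, and in Ehrhart theory by de Vries and Yoshinaga \cite{dVY}, by Higashitani, Murai and Yoshinaga \cite{HMY}, and by Freyer and Hofst\"atter \cite{FH}. In particular, the description of a jump in the proof of Lemma \ref{slide} is that of \cite[Lemma 2.1]{FH}. Sam and Woods \cite{SW} prove Ehrhart's theorem by an induction that also uses inclusion-exclusion over faces. Our Lemmas \ref{proj}, \ref{slice} and \ref{reddim}, and the idea of slicing one coordinate at a time, come from \cite[Sections 5, 7 and 8]{higher}; we prove these lemmas afresh. What we add is the periodicity in Lemma \ref{slide} and the deduction of both theorems from it.

The paper is arranged as follows. Section \ref{examples} illustrates the theorems and the method, and Section \ref{prelim} collects elementary facts. Section \ref{special} treats the case $k=1$. In Section \ref{propertySP} we check that higher integrality passes to slices and projections. Theorems \ref{mainEhr} and \ref{mainVol} are proved in Sections \ref{pfEhr} and \ref{pfVol}.

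\section{Examples of the theorems}\label{examples}

\begin{ex}[Example of Theorem \ref{mainEhr}]\label{ex1}
The triangle $P=\conv\{(0,0),(3,0),(1,2)\}$ is $1$-integral. Its slices over $0,1,2,3$ have lengths $0,2,1,0$, so the theorem gives
$$i(P,m)=(3m+1)+m(2m+m)=3m^2+3m+1.$$
The numbers of lattice points of $3P$ on the lines $x_1=0,1,\dots,9$ are
$$1,\ 3,\ 5,\ 7,\ 6,\ 5,\ 4,\ 3,\ 2,\ 1.$$
Grouping them by $x_1$ modulo $3$ gives $13$, $12$ and $12$. This is the even distribution described in the introduction. The class of $0$ consists of the lattice points in the dilates of the four slices.
\end{ex}

\begin{ex}[Example of Theorem \ref{mainVol}]
The triangle $\conv\{(0,0),(3,0),(1,1)\}$ is integral and in $1$-general position, but it is not $1$-integral. Its slices over $0,1,2,3$ have lengths $0,1,\frac12,0$, which add up to its area $\frac32$. Doubling the second coordinate turns it into the triangle of Example \ref{ex1}. A stretch of this kind is how we shall deduce Theorem \ref{mainVol} from Theorem \ref{mainEhr}.
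\end{ex}

\section{Preliminaries}\label{prelim}

\subsection{On integrality and volume}
A $j$-dimensional affine space is in general position exactly when it is the graph of an affine map $\R^j\to\R^{D-j}$. It is integral exactly when, in addition, this map sends $\Z^j$ into $\Z^{D-j}$, that is, when all its coefficients and constant terms are integers. We call such a map an {\it integer affine map}. Thus a polytope is $1$-integral if and only if it is integral and each of its edges is parallel to an integer vector with first coordinate $1$.

For any polytope $K\subset\R^n$, full-dimensional or not, the convergence of Riemann sums gives
\begin{equation}\label{riemann}
\lim_{m\to\infty}i(K,m)/m^n=\vol_n(K).
\end{equation}

\subsection{On indicator functions}
Let $\one_S$ denote the indicator function of a set $S$. The next lemma expresses the existence of the Euler characteristic. We include Hadwiger's proof \cite{Had}.

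\begin{lem}\label{euler}
If $K_1,\dots,K_n\subset\R^D$ are polytopes and $\sum_i c_i\one_{K_i}=0$, then $\sum_i c_i=0$.
\end{lem}

\begin{proof}
We use induction on $D$, the case $D=0$ being clear. Write $p_1(K_i)=[a_i,b_i]$. The induction hypothesis, applied in the hyperplane $x_1=s$, shows that the $c_i$ with $a_i\le s\le b_i$ add up to $0$. Subtracting the same statement for a number slightly larger than $s$, we find that the $c_i$ with $b_i=s$ add up to $0$. Now sum over the distinct values $s$ of the $b_i$.
\end{proof}

\begin{lem}\label{exit}
Let $P$ be a polytope, let $0\ne w\in\lin(P)$, and let
$$B=\{x\in P \mid x+\epsilon w\notin P\text{ for all }\epsilon>0\}.$$
Then $\one_B=\sum_F c_F\one_F$, where $F$ runs over some nonempty proper faces of $P$ and the $c_F$ are integers with $\sum_F c_F=1$.
\end{lem}

\begin{proof}
The set $B$ is the union of the facets of $P$ whose outer normal in $\lin(P)$ has positive inner product with $w$. Inclusion-exclusion gives $\one_B=\sum_Fc_F\one_F$, with nonempty faces $F\subset B$. Let $\rho$ be a linear projection with kernel $\R w$. A line parallel to $w$ that meets $P$ meets $B$ exactly once, so $\rho$ maps $B$ bijectively onto $\rho(P)$. Hence $\one_{\rho(P)}=\sum_Fc_F\one_{\rho(F)}$, and Lemma \ref{euler} gives $\sum_Fc_F=1$.
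\end{proof}

\section{A special case of Theorem \ref{mainEhr}}\label{special}

In this section we prove \eqref{first} for $k=1$, in the following form.

\begin{prop}\label{k=1}
If $D\ge1$ and $P\subset\R^D$ is $1$-integral, then
$$i(P,m)-1=m\Bigl(\,\sum_{s\in P^{(1)}\cap\Z}i(P_s,m)\Bigr)-m.$$
\end{prop}

Let $L$ be a lattice spanning $\R^D$. For a polytope $P$ and $t\in\R^D$, define
$$f_P(t):=\#\bigl(P\cap(L+t)\bigr)-\one_L(t).$$
The function $f_P$ is bounded and $L$-periodic. The correction term makes it vanish when $P$ is a single point of $L$. Our key lemma finds one more period.

\begin{lem}\label{slide}
Let $e\in\R^D$. Suppose that the vertices of $P$ lie in $L$ and that each edge of $P$ is parallel to a nonzero vector in $e+L$. Then $f_P(t+e)=f_P(t)$ for all $t\in\R^D$.
\end{lem}

\begin{proof}
The hypotheses are inherited by faces, and we use induction on $\dim(P)$. If $P$ is a point, then $f_P=0$. Otherwise choose a nonzero $u\in e+L$ parallel to an edge of $P$. For an $L$-periodic function, $e$ is a period if and only if $u$ is. So $f_F$ has period $u$ for every proper face $F$, and we must show that
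$$g(t):=f_P(t+u)-f_P(t)$$
vanishes.

Let $w$ be $u$ or $-u$, and take $B$ and $c_F$ from Lemma \ref{exit}. Fix $t$, and move the discrete set $L+t$ by $\epsilon w$, where $\epsilon>0$ is sufficiently small. No point enters the compact set $P$, and the points that leave it are those in $B$. Moreover, $t+\epsilon w\notin L$. Therefore
\begin{equation}\label{jump}
f_P(t)-f_P(t+\epsilon w)=\#\bigl(B\cap(L+t)\bigr)-\one_L(t)=\sum_Fc_Ff_F(t),
\end{equation}
where the last equality uses $\sum_Fc_F=1$.

The right side of \eqref{jump} takes the same value at $t+u$ as at $t$. Hence $g(t+\epsilon w)=g(t)$ for all sufficiently small $\epsilon>0$. This holds for every $t$ and for both choices of $w$, so $g$ is locally constant, and thus constant, on each line parallel to $u$. It follows that $f_P(t+nu)=f_P(t)+n\,g(t)$ for all positive integers $n$. Since $f_P$ is bounded, $g(t)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{k=1}]
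Take $L=m\Z\times\Z^{D-1}$ and $e=e_1$. The vertices of $mP$ lie in $L$, and every integer vector with first coordinate $1$ lies in $e_1+L$. So Lemma \ref{slide} applies to $mP$. The cosets $L+ae_1$ with $0\le a<m$ partition $\Z^D$, whence
$$i(P,m)-1=\sum_{a=0}^{m-1}f_{mP}(ae_1)=m\,f_{mP}(0)=m\cdot\#(mP\cap L)-m.$$
Finally, the part of $mP$ in the hyperplane $x_1=ms$ is $mP_s$, so $\#(mP\cap L)=\sum_s i(P_s,m)$.
\end{proof}

\begin{rem}
The sums $\sum_{x\in mP\cap\Z^D}q^{x_1}$ were studied by Chapoton \cite{Cha}, and by means of Brion's theorem in \cite{BK, DM}. In that language, we have shown that for $1$-integral $P$ the sum equals $1$ at every $m$th root of unity $q\ne1$.
\end{rem}

\section{Properties of slices and projections}\label{propertySP}

\begin{lem}\label{proj}
If $P$ is $k$-integral and $0\le r\le k$, then $P^{(r)}$ is $r$-integral.
\end{lem}

\begin{proof}
Let $G$ be a $j$-face of $P^{(r)}$, so that $j\le r$. The face $P\cap p_r^{-1}(G)$ of $P$ maps onto $G$, and therefore contains a $j$-face $F$ of $P$. Since $\aff(F)$ is the graph of an integer affine map on $\R^j$, so is $p_r(\aff(F))$. This $j$-dimensional space lies in $\aff(G)$, so it equals $\aff(G)$.
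\end{proof}

\begin{lem}\label{slice}
If $P$ is $k$-integral with $k\ge1$, and $s\in P^{(1)}\cap\Z$, then $P_s\subset\R^{D-1}$ is $(k-1)$-integral.
\end{lem}

\begin{proof}
Let $H$ be the hyperplane $x_1=s$, and let $G$ be a $j$-face of $P\cap H$ with $j\le k-1$. Let $F$ be the smallest face of $P$ containing $G$. Then $G=F\cap H$ and $H$ meets the relative interior of $F$, so $\aff(G)=\aff(F)\cap H$.

If $F$ is a vertex, then $G=F$ is a lattice point. Otherwise $F$ contains an edge, on which $x_1$ is not constant, so $\dim(F)=j+1\le k$. Thus $\aff(F)$ is the graph of an integer affine map of $x_1,\dots,x_{j+1}$. Substituting $x_1=s$ exhibits $\aff(G)$ as the graph of an integer affine map of $x_2,\dots,x_{j+1}$.
\end{proof}

Applying Lemma \ref{slice} $k$ times shows that the nonempty slices of a $k$-integral polytope over points of $\Z^k$ are integral polytopes.

\section{Proof of Theorem \ref{mainEhr}}\label{pfEhr}

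\begin{proof}[Proof of \eqref{first}]
We use induction on $k$. For $k=0$ the formula reads $i(P,m)=1+(i(P,m)-1)$. Let $k\ge1$ and $Q=P^{(k)}$. By Lemma \ref{proj}, both $P$ and $Q$ are $1$-integral, and they have the same first projection. Applying Proposition \ref{k=1} to each and subtracting, we get
$$i(P,m)-i(Q,m)=m\sum_{s\in P^{(1)}\cap\Z}\bigl(i(P_s,m)-i(Q_s,m)\bigr).$$
By Lemma \ref{slice}, the polytope $P_s\subset\R^{D-1}$ is $(k-1)$-integral, and its $(k-1)$st projection is $Q_s$. So the induction hypothesis gives
$$i(P_s,m)-i(Q_s,m)=m^{k-1}\sum_{y\in Q\cap\Z^k,\ y_1=s}\bigl(i(P_y,m)-1\bigr).$$
Substituting this into the previous equation yields \eqref{first}.
\end{proof}

\begin{proof}[Proof of \eqref{second}]
Let $1\le j\le k$. By Lemma \ref{proj}, the polytope $P^{(j)}\subset\R^j$ is $(j-1)$-integral. Each of its nonempty slices $I$ over a point of $\Z^{j-1}$ is therefore an interval with integer endpoints, possibly equal, and $i(I,m)-1$ is $m$ times the length of $I$. Hence \eqref{first}, applied to $P^{(j)}$ with $j-1$ in place of $k$, gives
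$$i(P^{(j)},m)-i(P^{(j-1)},m)=c_jm^j$$
with $c_j$ independent of $m$. Divide by $m^j$ and let $m\to\infty$. By \eqref{riemann}, we obtain $c_j=\vol_j(P^{(j)})$. Summing over $j$ and using $i(P^{(0)},m)=1=\vol_0(P^{(0)})$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{mainVol}}\label{pfVol}

\begin{lem}\label{reddim}
It suffices to prove Theorem \ref{mainVol} when $d=D$.
\end{lem}

\begin{proof}
After a lattice translation we may assume that $0$ is a vertex of $P$, so that $\Gamma=\aff(P)\cap\Z^D$. For $j\le k$, the polytope has a $j$-face in general position, so $p_j(\Gamma)$ spans $\R^j$ and $\Gamma^j:=\Gamma\cap\ker p_j$ has rank $d-j$. For $j<k$ this face is integral, so $p_j(\Gamma)=\Z^j$.

For $1\le j\le k$, choose $b_j\in\Gamma^{j-1}$ with the least positive $j$th coordinate, and let $b_{k+1},\dots,b_d$ be a basis of $\Gamma^k$. Then $b_1,\dots,b_d$ is a basis of $\Gamma$, and it identifies $(\aff(P),\Gamma)$ with $(\R^d,\Z^d)$. Let $p_j'$ keep the first $j$ of the new coordinates. For $j\le k$ we have $p_j=A_j\circ p_j'$ on $\aff(P)$, where $A_j$ is an invertible triangular matrix with $A_j(\Z^j)=p_j(\Gamma)$.

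Since each $A_j$ is invertible, $P$ is in $k$-general position in the new coordinates. Since $A_j(\Z^j)=\Z^j$ for $j<k$, it is also $(k-1)$-integral in them. The old slices over $p_k(\Gamma)$ are the new slices over $\Z^k$, and $\vol_\Gamma$ and $\vol_{\Gamma^k}$ become $\vol_d$ and $\vol_{d-k}$. Thus both sides of \eqref{volfor} are unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainVol}]
By Lemma \ref{reddim} we may assume $d=D$, and we must show that
\begin{equation}\label{fulldim}
\vol_d(P)=\sum_{y\in\Z^k}\vol_{d-k}(P_y).
\end{equation}
The affine hull of each $k$-face of $P$ is the graph of an affine map $\R^k\to\R^{d-k}$. Its coefficients and constant terms are rational, because $P$ is integral. Let $M>0$ be a common denominator of all these numbers, and multiply the last $d-k$ coordinates of $\R^d$ by $M$. The affine hulls of the $k$-faces become integral, those of the smaller faces stay integral, and both sides of \eqref{fulldim} are multiplied by $M^{d-k}$. So we may assume that $P$ is $k$-integral.

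Now divide \eqref{first} by $m^d$ and let $m\to\infty$. Since $k<d$, both $i(P^{(k)},m)/m^d$ and $1/m^{d-k}$ tend to $0$. By \eqref{riemann}, what remains is \eqref{fulldim}.
\end{proof}

\end{document}
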